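\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{repmain}{Theorem~\ref{thm:main}}
\newtheorem*{repprod}{Theorem~\ref{thm:products}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\arb}{\mathcal{A}}
\newcommand{\br}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Asso}{\mathrm{Asso}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\vopt}{v_{\mathrm{opt}}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\argmin}{argmin}

\title{From first collisions to associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
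\keywords{linear programming, max-slope pivot rules, particle collisions,
associahedra, constrainahedra}
\subjclass[2020]{52B11, 52B12, 90C05}

\begin{document}

\begin{abstract}
Black, L\"utjeharms, and Sanyal proved that the max-slope pivot rule polytope
of a simplex is an associahedron. We give a short and elementary proof that
starts from the facets and needs no classification of the vertices. The first
collision in a system of particles assigns a bracket to every facet, and facets
with crossing brackets are disjoint. These two facts determine the face
lattice. We also shorten the argument of Pilaud and Poullot for products of
simplices, which covers constrainahedra and multiplihedra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A linear program $(P,c)$ is the task to
\[
    \text{maximize } \inner{c,x} \quad \text{subject to } x \in P ,
\]
where, for us, $P \subset \R^d$ is a polytope. The simplex algorithm walks
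along edges of $P$ on which $c$ increases, and a pivot rule tells it which edge
to take. The \emph{max-slope} rule of Black, De Loera, L\"utjeharms, and
Sanyal~\cite{BDLS} uses a second linear function, the weight $w$, and takes the
edge of largest slope in the $(c,w)$-plane. The possible behaviors of this rule
correspond to the vertices of a polytope $\Pi(P,c)$, the \emph{max-slope pivot
rule polytope}. The main theorem of Black, L\"utjeharms, and
Sanyal~\cite[Theorem~4.3]{BLS} identifies this polytope when $P$ is a simplex.
Our aim is to give a simpler proof.

\begin{repmain}
For every simplex $P$ with $n \ge 2$ vertices and every generic objective
function $c$, the poset of nonempty faces of $\Pi(P,c)$ is isomorphic to the
associahedron $\Asso_{n-2}$.
\end{repmain}

We know of two earlier proofs, and both begin with the vertices of $\Pi(P,c)$.
In~\cite{BLS}, the vertices are identified with noncrossing arborescences by an
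inductive construction of weights. These are matched recursively with complete
bracketings, and the vertex-facet incidences are compared with those of a known
polytopal associahedron. The shortcut via graphs of simple polytopes sketched
in~\cite[Remark~4.9]{BLS} keeps the first two steps. Pilaud and
Poullot~\cite[Section~3]{PP} gave a simpler proof, announced
in~\cite{Poullot}. Their \emph{slope map} sends a weight to its vector of
maximal slopes. They show that two weights give the same arborescence exactly
when the orderings of their slopes are sylvester congruent, that the map is
linear and injective on each normal cone, and that the images of these cones
form a complete fan. They conclude with the description of the normal fan of
Loday's associahedron~\cite{Loday,Postnikov}.

We begin with the facets. As in~\cite{BLS}, think of $-w$ and $-c$ as the
locations and velocities of $n$ particles on a line, but stop the clock at the
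\emph{first} collision. The particles that meet form a bracket $B$, and one
comparison of two fractions shows that the face selected by $w$ lies in a
proper face $F_B$ that depends only on $B$. So every facet is some $F_B$. If
$B$ and $B'$ cross, then a single particle shows that $F_B$ and $F_{B'}$ are
disjoint. In dimension $n-2$, only the associahedron has such facets. The proof
needs no description of the max-slope arborescences, no bijection between
Catalan families, no map between fans, and no earlier realization of the
associahedron.

Several ingredients are borrowed, and we reprove them. The faces $F_B$ are from
\cite[Propositions~4.6 and~4.7]{BLS}, and for generic weights the first
collision appears in \cite[Corollary~3.7]{BLS}. Deducing simplicity from a
count and then following flips is a familiar device, used for instance by Rote,
Santos, and Streinu~\cite{RSS}; compare also \cite[Lemma~4.8]{BLS}. The new
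step is Lemma~\ref{lem:first}. It excludes further facets at the outset, which
makes the analysis of the vertices unnecessary.

The other two theorems in the introduction of~\cite{BLS} concern products of
two simplices and products of a simplex with a cube. Pilaud and Poullot proved
a common generalization~\cite[Theorem~1.3]{PP} in terms of the shuffle product
of Chapoton and Pilaud~\cite{CP}.

\begin{repprod}
For a product of simplices $P$ and a generic objective function $c$, the
polytope $\Pi(P,c)$ is combinatorially isomorphic to the shuffle product of the
corresponding Loday associahedra.
\end{repprod}

These polytopes need not be simple, and here we do use the slope map
of~\cite{PP}. By allowing ties between slopes we treat all faces at once, which
removes the congruences and the fan argument.

Section~\ref{sec:max-slope} recalls the definitions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:simplices}.
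Section~\ref{sec:products}, which is not needed for it, deals with products.

\section{Max-slope pivot rule polytopes and their faces}\label{sec:max-slope}

Let $P \subset \R^d$ be a polytope. We call $c \in \R^d$ \Def{generic} if it is
not constant on any edge of $P$. It then has a unique maximizer $\vopt$. A
neighbor $u$ of a vertex $v$ is \Def{improving} if $\inner{c,u-v} > 0$. An
\Def{arborescence} $\arb$ chooses an improving neighbor $\arb(v)$ for every
vertex $v \neq \vopt$. The \Def{max-slope pivot rule polytope} is
\[
    \Pi = \Pi(P,c) := \conv\{ \psi(\arb) : \arb \text{ an arborescence} \},
    \qquad
    \psi(\arb) := \sum_{v \neq \vopt}
    \frac{\arb(v)-v}{\inner{c,\arb(v)-v}} .
\]
For a \Def{weight} $w \in \R^d$, let $\Pi^w$ be the face of $\Pi$ on which $w$
is maximal. The \Def{slope} from $v$ to an improving neighbor $u$ is
\[
    \tau(v,u) := \frac{\inner{w,u-v}}{\inner{c,u-v}} ,
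\]
and $M^w(v)$ is the set of improving neighbors of $v$ of maximal slope. Weights
are arbitrary throughout, so ties are allowed. Replacing $w$ by $w+tc$ adds $t$
to all slopes and does not change the sets $M^w(v)$. The following observation
goes back to~\cite{BDLS}.

\begin{lem}\label{lem:faces}
The point $\psi(\arb)$ lies in $\Pi^w$ if and only if $\arb(v) \in M^w(v)$ for
all $v \neq \vopt$.
\end{lem}
\begin{proof}
We have $\inner{w,\psi(\arb)} = \sum_v \tau(v,\arb(v))$, and the neighbors
$\arb(v)$ can be chosen independently of each other.
\end{proof}

This determines $\Pi^w$, since every face is the convex hull of the points
$\psi(\arb)$ that it contains.

\section{Simplices and first collisions}\label{sec:simplices}

Let $P$ be a simplex with vertices $v_1,\dots,v_n$, numbered so that the values
$c_i := \inner{c,v_i}$ increase. We write $i$ for $v_i$ and use the notation
$[a,b] := \{a,a+1,\dots,b\}$ and $[n] := [1,n]$. An arborescence is then a map
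$\arb : [n-1] \to [n]$ with $\arb(i) > i$. With $w_i := \inner{w,v_i}$, the
number
\[
    \tau(i,j) = \frac{w_j-w_i}{c_j-c_i} \qquad (i<j)
\]
is the slope between the points $(c_i,w_i)$ and $(c_j,w_j)$ in the plane. By
affine independence, the differences $w_j - w_1$ for $j>1$ can be prescribed
freely. As only differences matter, we may specify a weight by any list
$(w_1,\dots,w_n)$.

By Lemma~\ref{lem:faces}, $w$ is constant on $\Pi$ if and only if, for each
$i$, the slope $\tau(i,j)$ does not depend on $j$. That is,
\begin{equation}\label{eqn:collinear}
    \Pi^w = \Pi \quad \Longleftrightarrow \quad
    \text{the points } (c_1,w_1),\dots,(c_n,w_n) \text{ are collinear.}
\end{equation}
These are $n-2$ independent linear conditions on $w$, and so $\dim \Pi = n-2$.

A \Def{bracket} is an interval $[a,b] \subsetneq [n]$ with $a<b$. Two brackets
\Def{cross} if they are neither nested nor disjoint. A \Def{bracketing} is a
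set of pairwise noncrossing brackets, and the \Def{associahedron}
$\Asso_{n-2}$ is the set of bracketings ordered by reverse inclusion.

\begin{thm}\label{thm:main}
For every simplex $P$ with $n \ge 2$ vertices and every generic objective
function $c$, the poset of nonempty faces of $\Pi(P,c)$ is isomorphic to the
associahedron $\Asso_{n-2}$.
\end{thm}

For a bracket $B = [a,b]$, define the face $F_B := \Pi^{w^B}$, where
$w^B_i := -c_b$ for $i \in B$ and $w^B_i := -c_i$ otherwise. Since
$w^B_a = w^B_b$ but $w^B$ is not constant, $F_B$ is a proper face
by~\eqref{eqn:collinear}.

\begin{lem}\label{lem:FB}
The point $\psi(\arb)$ lies in $F_{[a,b]}$ if and only if
\begin{equation}\label{eqn:respect}
    \arb(i) \le b \ \text{ for } a \le i < b
    \qquad \text{and} \qquad
    \arb(i) \notin [a,b-1] \ \text{ for } i < a .
\end{equation}
In particular, if $B$ and $B'$ cross, then $F_B \cap F_{B'} = \varnothing$.
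\end{lem}
\begin{proof}
Consider the slopes of $w^{[a,b]}$. If $a \le i < b$, then $\tau(i,j)$ is zero
for $j \le b$ and negative for $j > b$. For every other $i$, the slope
$\tau(i,j)$ equals $-1$ for $j \notin [a,b-1]$, which includes $j=n$, and is
less than $-1$ for $j \in [a,b-1]$. Now Lemma~\ref{lem:faces}
gives~\eqref{eqn:respect}.

Crossing brackets can be written as $B = [a,b]$ and $B' = [a',b']$ with
$a < a' \le b < b'$. For $i = a'-1$, the bracket $B$ demands
$\arb(i) \in [a',b]$, and $B'$ forbids this. So the face $F_B \cap F_{B'}$
contains no point $\psi(\arb)$.
\end{proof}

To picture the next proof, place particle $i$ at $-w_i - tc_i$ at time $t$. For
$t \ll 0$, the particles are in the order $1,\dots,n$. We reset the clock so
that the first collision happens at time $0$.

\begin{lem}[First collision]\label{lem:first}
Every facet of $\Pi$ equals $F_B$ for some bracket $B$.
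\end{lem}
\begin{proof}
Let $\Pi^w$ be a facet. After adding a multiple of $c$ to $w$, we can assume
that $\max_i \tau(i,i+1) = 0$. Then
\[
    w_1 \ge w_2 \ge \dots \ge w_n .
\]
At least one of these inequalities is an equality and,
by~\eqref{eqn:collinear}, at least one is strict. Hence some maximal interval
$B = [a,b]$ on which $w$ is constant is a bracket.

If $a \le i < b < j$, then $\tau(i,j) < 0 = \tau(i,b)$. If $i < a \le j < b$,
then
\[
    \tau(i,j) = \frac{w_b-w_i}{c_j-c_i} < \frac{w_b-w_i}{c_b-c_i} = \tau(i,b),
\]
because the common numerator is negative. In both cases $j \notin M^w(i)$. By
Lemma~\ref{lem:faces}, every $\arb$ with $\psi(\arb) \in \Pi^w$ therefore
satisfies~\eqref{eqn:respect}. So the facet $\Pi^w$ is contained in the proper
face $F_B$, and they are equal.
\end{proof}

The rest uses only standard facts about polygons and about simple
polytopes~\cite[Sections~2.2 and~2.5]{Ziegler}. View the bracket $[a,b]$ as the
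diagonal $\{a-1,b\}$ of a convex polygon with corners $0,1,\dots,n$. Brackets
cross exactly when their diagonals do. Thus a bracketing has at most $n-2$
elements, and the maximal ones are the triangulations, which have exactly
$n-2$. A diagonal of a triangulation can be exchanged for exactly one other
diagonal; this is a \Def{flip}. Any two triangulations are connected by flips,
since a flip can increase the number of diagonals at corner $0$ as long as some
diagonal avoids that corner.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=2$ both posets have one element, so let $n \ge 3$. By
Lemma~\ref{lem:first}, we can label each facet with one bracket $B$ such that
the facet is $F_B$. Distinct facets get distinct labels. For a nonempty face
$F$, let $\br(F)$ be the set of labels of the facets containing $F$. This is a
bracketing by Lemma~\ref{lem:FB}. Every face is the intersection of the facets
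containing it, so $F \subseteq G$ if and only if $\br(F) \supseteq \br(G)$. It
remains to show that every bracketing is of the form $\br(F)$.

A vertex $x$ lies in at least $\dim \Pi = n-2$ facets. Hence it lies in exactly
$n-2$ facets, $\br(x)$ is a triangulation, and $\Pi$ is simple. By simplicity,
deleting any $k$ brackets from $\br(x)$ gives $\br(F)$ for a $k$-dimensional
face $F$ containing $x$. In particular, deleting one bracket $B$ gives an edge
$xy$. The triangulation $\br(y)$ contains $\br(x) \setminus \{B\}$ and differs
from $\br(x)$, so it is the flip of $\br(x)$ at $B$. The set of triangulations
$\br(x)$ is thus closed under flips. Hence all triangulations occur, and so do
all their subsets.
\end{proof}

\begin{remark}
We did not assume that $\Asso_{n-2}$ is the face poset of a polytope. The proof
therefore also recovers this classical fact~\cite{Lee}.
\end{remark}

\section{Products of simplices, constrainahedra, and multiplihedra}
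\label{sec:products}

Let $P = P_1 \times \dots \times P_r$ be a product of simplices of positive
dimension and let $c = (c^1,\dots,c^r)$ be generic. Let $E_s$ be the chain of
non-optimal vertices of $P_s$, ordered by $c^s$, and let $E$ be the disjoint
union of $E_1,\dots,E_r$. Let $\HH$ consist of all intervals of these chains
and all pairs of elements from different chains. The \Def{shuffle product of
Loday associahedra}~\cite[Definition~75]{CP} is the Minkowski sum
\[
    \Sh := \sum_{I \in \HH} \conv\{e_x : x \in I\} \subset \R^E .
\]

\begin{thm}[Pilaud--Poullot]\label{thm:products}
The polytopes $\Pi(P,c)$ and $\Sh$ are combinatorially isomorphic.
\end{thm}

We first return to a single simplex, in the notation of
Section~\ref{sec:simplices}. Put $\tau(i) := \max_{j>i} \tau(i,j)$ for $i<n$
and $\tau(n) := -\infty$, and define $\tau'$ in the same way for a second
weight $w'$. We write $\argmin_I \tau$ for the set of minimizers of $\tau$ on
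$I$. Part~(ii) below extends \cite[Lemma~3.6]{PP} from generic to arbitrary
weights.

\begin{lem}\label{lem:slopes}
For a simplex with $n$ vertices, the following hold.
\begin{enumerate}
\item[\rm(i)] Every vector in $\R^{n-1}$ equals $(\tau(1),\dots,\tau(n-1))$
    for some weight.
\item[\rm(ii)] For $i<j$, we have $j \in M^w(i)$ if and only if
    $\tau(j) \le \tau(i)$ and $\tau(l) \ge \tau(i)$ for all $i<l<j$.
\item[\rm(iii)] We have $M^w(i) \subseteq M^{w'}(i)$ for all $i<n$ if and only
    if $\argmin_I \tau \subseteq \argmin_I \tau'$ for all intervals
    $I \subseteq [n-1]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $w_n, w_{n-1},\dots,w_1$ in this order. The value $\tau(i)$ depends
only on $w_i,\dots,w_n$. It is continuous in $w_i$ and tends to $\mp\infty$ as
$w_i \to \pm\infty$.

(ii) After adding a multiple of $c$ to $w$, we can assume that $\tau(i) = 0$.
Then $M^w(i)$ is the set of positions of the maximum among
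$w_{i+1},\dots,w_n$. The first condition says that no later entry exceeds
$w_j$. The second says that for $i<l<j$ some entry after $w_l$ is at least
$w_l$. Both hold if $j \in M^w(i)$. Conversely, let $p := \max M^w(i)$. The
second condition forces $p \ge j$, and then the first gives $w_j \ge w_p$.

(iii) By (ii), $j \in M^w(i)$ if and only if $i$ minimizes $\tau$ on $[i,j-1]$
and $j$ minimizes $\tau$ on $[i,j]$, where the latter is automatic for $j=n$.
This proves the `if' part. For the converse, let $p \in \argmin_I \tau$ and
$l \in I$. We show that $\tau'(l) \ge \tau'(p)$, applying (ii) to both weights.
If $l>p$, let $j>p$ be minimal with $\tau(j) < \tau(p)$. Then $j>l$ and
$j \in M^w(p) \subseteq M^{w'}(p)$, so $\tau'(l) \ge \tau'(p)$. If $l<p$, let
$j>l$ be minimal with $\tau(j) \le \tau(l)$. Then $j \le p$ and
$j \in M^w(l) \subseteq M^{w'}(l)$, so $\tau'(l) \ge \tau'(j) \ge \tau'(p)$ by
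downward induction on $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
A weight $w$ on $P$ consists of one weight for each factor. It thus defines a
set $M^w(x)$ and a number $\tau(x)$ for each $x \in E$, and we view $\tau$ as a
vector in $\R^E$. An edge of $P$ changes one coordinate and has the same slope
as the corresponding edge of that factor. So for a vertex
$v = (x_1,\dots,x_r) \neq \vopt$, the elements of $M^w(v)$ arise by choosing
$s$ with $\tau(x_s)$ maximal and replacing $x_s$ by an element of $M^w(x_s)$.

By Lemma~\ref{lem:faces}, $\Pi^w \subseteq \Pi^{w'}$ if and only if
$M^w(v) \subseteq M^{w'}(v)$ for all $v \neq \vopt$. This holds if and only if
\begin{enumerate}
\item[(a)] $M^w(x) \subseteq M^{w'}(x)$ for all $x \in E$, and
\item[(b)] $\tau(x) \le \tau(y)$ implies $\tau'(x) \le \tau'(y)$ for all
    $x,y \in E$ from different chains.
\end{enumerate}
Indeed, (a) and (b) suffice by the description of $M^w(v)$. Their necessity is
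seen at the vertices $v$ with exactly one and exactly two non-optimal
coordinates, respectively.

By Lemma~\ref{lem:slopes}(iii), conditions (a) and (b) say that
$\argmin_I \tau \subseteq \argmin_I \tau'$ for all $I \in \HH$. A linear
function is maximized over a Minkowski sum one summand at a time, so this is
equivalent to $\Sh^{-\tau} \subseteq \Sh^{-\tau'}$. Hence
$\Pi^w \mapsto \Sh^{-\tau}$ is a well-defined embedding of face posets. It is
surjective by Lemma~\ref{lem:slopes}(i).
\end{proof}

For two chains of sizes $m-1$ and $n-1$, the poset of nonempty faces of $\Sh$
is the \Def{constrainahedron} $C(m,n)$ of Bottman and Poliakova; see
\cite[Section~4]{CP} and \cite[Section~5]{BP}. Quoting this identification, as
is done in~\cite{PP}, we obtain \cite[Theorem~5.8]{BLS}.

\begin{cor}
If $P$ is the product of two simplices with $m \ge 2$ and $n \ge 2$ vertices
and $c$ is generic, then the poset of nonempty faces of $\Pi(P,c)$ is
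isomorphic to $C(m,n)$.
\end{cor}

Finally, \cite[Section~6]{BLS} considers the ways of evaluating
$(f_{\sigma(1)} \circ \dots \circ f_{\sigma(k)})(a_1 \cdots a_n)$ for morphisms
$f_1,\dots,f_k$ of a non-associative product. Formally, an \Def{evaluation} is
a triple $(\sigma,T,\phi)$. Here $\sigma$ is a permutation of $[k]$, and $T$ is
a binary search tree on the set $[n-1]$ of multiplications. The map
$\phi : [n-1] \to [0,k]$ weakly increases towards the root and counts the
morphisms applied before each multiplication. We recover
\cite[Theorem~6.2]{BLS}.

\begin{cor}
If $P$ is the product of a simplex with $n \ge 2$ vertices and a $k$-cube and
$c$ is generic, then the vertices of $\Pi(P,c)$ are in bijection with
evaluations.
\end{cor}
\begin{proof}
The set $E$ consists of the chain $[n-1]$ and $k$ singleton chains. The
vertices of $\Sh$ are the faces $\Sh^t$ for which $t \in \R^E$ has distinct
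coordinates, and such a vertex records exactly the maximizer of $t$ on each
$I \in \HH$. For the intervals of $[n-1]$, this information is equivalent to
the binary search tree $T$ along which $t$ increases towards the root: the
maximizer on an interval is its element nearest to the root. For the pairs, it
is equivalent to the order $\sigma$ of the $k$ singleton coordinates together
with the numbers $\phi(i)$ of those that are below $t_i$. This is an
evaluation. To obtain a given evaluation, assign the values $1,\dots,k$ to the
singletons in the order $\sigma$ and set $t_i := \phi(i) + \lambda(i)/n$, where
$\lambda$ is a permutation of $[n-1]$ that increases towards the root of $T$.
\end{proof}

\end{document}
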